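\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Cusp excursions from one chain of inequalities]{Cusp excursions and Diophantine exponents\\ from one chain of inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athreya proved that the horospherical excursion rate $\beta$, the diagonal excursion rate $\gamma$ and the Diophantine exponent $\mu$ of a point in a Minkowski system satisfy $\beta=n/d+\gamma=1-1/\mu$. We give a short proof from the definitions. The four implications of the original argument are replaced by one chain of two inequalities for a single vector, which become equalities at the same moment. The same argument gives exact constants and shows that the Minkowski condition can be removed.
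\end{abstract}

\maketitle

\section{The theorem}

Let $m,n\ge1$ and $d=m+n$. For $v=(p,q)\in\R^m\times\R^n$ we always write
\[
a=a(v)=|p|,\qquad b=b(v)=|q|,\qquad \|v\|=\max(a,b),
\]
where $|\cdot|$ is the Euclidean norm. For $t\in\R$ and a real $n\times m$ matrix $B$, put
\[
g_t(p,q)=(e^{nt/d}p,\ e^{-mt/d}q),\qquad h_B(p,q)=(p,\ q+Bp).
\]
The norm $\|B\|$ may be read as either the Hilbert--Schmidt norm or the operator norm.

As in \cite{A}, a set $\La\subset\R^d\setminus\{0\}$ is \emph{discrete} if each bounded set contains only finitely many of its points. It satisfies the \emph{Minkowski condition} if it meets every convex set that is symmetric about $0$ and has sufficiently large volume. A vector is \emph{vertical} if $a=0$. With $\alpha_1(\La)=\sup_{v\in\La}1/\|v\|$, the two excursion rates are
\[
\beta=\limsup_{s\to\infty}\frac{\sup_{\|B\|\le s}\log\alpha_1(h_B\La)}{\log s},
\qquad
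\gamma=\limsup_{t\to\infty}\frac{\log\alpha_1(g_t\La)}{t}.
\]
The \emph{Diophantine exponent} $\mu$ is the supremum of those $\nu>0$ such that, for some $C>0$, the inequality $a<Cb^{1-\nu}$ has solutions $v\in\La$ with $b$ arbitrarily large. We allow $\mu=\infty$, with $1/\infty=0$.

\begin{theorem}[Athreya {\cite[Theorem 2.1]{A}}]\label{main}
Suppose that $\La$ is discrete, satisfies the Minkowski condition and has no vertical vectors. Then
\[
\beta=\frac nd+\gamma=1-\frac1\mu .
\]
\end{theorem}

In \cite{A} this is phrased for a point $x$ of a \emph{Minkowski system}: an $SL(d,\R)$-space with an equivariant assignment $x\mapsto\La_x$ of discrete sets satisfying the Minkowski condition. Since $\La_{gx}=g\La_x$, that statement is Theorem~\ref{main} for $\La=\La_x$.

\subsection*{Previous work}
The second equality is a form of Dani's correspondence \cite{D}, developed by Kleinbock and Margulis \cite{KM} and by Kleinbock \cite[Lemma 2.1]{K03}. Recent short proofs of versions with exact constants, for lattices, appear in \cite[Lemma 2.1]{CWZ} and \cite[Proposition 1.2]{K26}. These statements concern only the diagonal flow.

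The formula for $\beta$ was first proved by Athreya and Margulis for a family of planar lattices \cite[Proposition 3.1]{AM1}. On homogeneous spaces they bounded the horospherical rate above in terms of the diagonal rate, using the triangle inequality \cite[Theorem 2.1]{AM2}. Athreya and Paulin \cite{AP} proved an analogue of the first equality in negative curvature, by expressing both rates as upper limits over individual horoballs.

The simplest proof of the full theorem that I know of is Athreya's own. It shows that good approximations give deep excursions, and conversely, separately for each of the two actions \cite[Theorem 4.1]{A}. It then joins these four implications using the Dirichlet-type bound $\mu\ge d/m$ \cite[Lemma 4.2]{A}.

\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{sec:proof}, which quotes no other result. It rests on two observations.

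First, compare the horospherical ball of radius $T-1$ with the diagonal flow at time $\log T$. For a single vector, the horospherical, diagonal and Diophantine quantities then lie in one chain of inequalities, with no error terms and with a \emph{common} equality case. Second, if the chain is applied to each vector with that vector's own exponent, it gives both equalities of the theorem at once.

The time $T=b/a$ at which equality holds is the standard balance time of a vector under the diagonal flow; see \cite{A,M,Y}. The rank-one shear used below is Athreya's, multiplied by $1-1/T$.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{chain}
Let $v\in\R^d$, $T\ge1$, $\|B\|\le T-1$ and $0<\theta<1$. Then
\begin{equation}\label{eq:chain}
\|h_Bv\|\ \ge\ \max(a,\,b/T)\ \ge\ a^{1-\theta}b^{\theta}\,T^{-\theta}.
\end{equation}
If $a>0$ and $T=b/a$, then for some such $B$ all three terms equal $a$.
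\end{lemma}

\begin{proof}
We have $a\le\|h_Bv\|$ and $b\le|q+Bp|+(T-1)a\le T\|h_Bv\|$, which is the first inequality. The second says that the larger of two numbers is at least their weighted geometric mean. If $T=b/a$, the matrix $B=-(T-1)\,qp^{\top}/(ab)$ has norm $T-1$ and gives $h_Bv=(p,q/T)$. Both components of this vector have length $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $T\ge1$ let
\[
U(T)=\inf_{v\in\La,\ \|B\|\le T-1}\|h_Bv\|,
\qquad
D(T)=\min_{v\in\La}\,\max(a,\,b/T).
\]
By discreteness the minimum is attained, say at $v_T$. Since $\log(T-1)\sim\log T$ and $\|g_{\log T}\,v\|=T^{n/d}\max(a,b/T)$, the definitions of the rates read
\begin{equation}\label{eq:rates}
\beta=\limsup_{T\to\infty}\frac{-\log U(T)}{\log T},
\qquad
\frac nd+\gamma=\limsup_{T\to\infty}\frac{-\log D(T)}{\log T}.
\end{equation}

By the Minkowski condition, $\La$ meets every slab $\{a<\varepsilon\}$. So $D(T)\to0$, and hence $a(v_T)\to0$. This forces $b(v_T)\to\infty$, because a bounded set contains only finitely many vectors of $\La$, all with $a>0$. In particular, for large $T$ the vector $v_T$ lies in
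\[
S=\{v\in\La:\ a<1<b\}.
\]

For $v\in\La$ with $b>1$, define $\nu(v)$ by $a=b^{1-\nu(v)}$. The inequality $a<Cb^{1-\nu}$ reads $\nu<\nu(v)+\log C/\log b$, so $\mu$ is the upper limit of $\nu(v)$ as $b\to\infty$. This upper limit can be taken within the unbounded set $S$, since $\nu(v)>1$ on $S$ and $\nu(v)\le1$ off $S$. For $v\in S$ put $\theta(v)=1-1/\nu(v)\in(0,1)$. Then
\begin{equation}\label{eq:theta}
a^{1-\theta(v)}b^{\theta(v)}=1
\qquad\text{and}\qquad
\limsup_{v\in S,\ b\to\infty}\theta(v)=1-\frac1\mu .
\end{equation}

Apply the first inequality of \eqref{eq:chain} to all $v\in\La$, and the second to $v_T$ with $\theta=\theta(v_T)$. This gives
\[
U(T)\ \ge\ D(T)\ \ge\ T^{-\theta(v_T)}\qquad\text{for all large }T.
\]
For each $v\in S$, the equality case gives
\[
U(T)\ \le\ T^{-\theta(v)}\qquad\text{at }T=b/a>b .
\]
By \eqref{eq:rates} and \eqref{eq:theta}, the last two displays yield
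\[
\beta\ \le\ \frac nd+\gamma\ \le\ 1-\frac1\mu\ \le\ \beta. \qedhere
\]
\end{proof}

\subsection*{Comparison with the original proof}
The most delicate step in \cite{A} is Claim 6.3, which recovers approximations from horospherical excursions. It uses two auxiliary exponents and has to absorb an additive error. Here that step disappears, because $U\ge D$. The two constructions of excursions from approximations (Claim 6.2 and half of Lemma 6.1 in \cite{A}) are replaced by one equality case. The Dirichlet-type bound is not needed. Finally, \cite{A} must check three times that a sequence of vectors escapes to infinity, in Lemma 4.2, Lemma 6.1 and Claim 6.3. Here this is checked once.

\section{Two by-products}

This section is not needed for Theorem~\ref{main}. We keep the notation above.

The Minkowski condition was used only to know that $\inf_{v\in\La}a(v)=0$. The remaining case is immediate, so the condition can be dropped.

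\begin{proposition}\label{general}
Let $\La$ be any nonempty discrete set without vertical vectors. Set $\mu=0$ if no $\nu>0$ satisfies the condition defining $\mu$. Then
\[
\beta=\frac nd+\gamma=1-\frac1{\max(\mu,1)}.
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=\inf_{v\in\La}a(v)$. If $\varepsilon=0$, the proof above applies unchanged and shows that $\mu\ge1$. If $\varepsilon>0$, then $\mu\le1$. In that case $\varepsilon\le D(T)\le U(T)\le U(1)$, so both rates in \eqref{eq:rates} are $0$.
\end{proof}

This matters for the affine lattices of \cite[\S2.3.1]{A}, which need not satisfy the Minkowski condition. For example, $\Z^2+(\frac12,\frac12)$ misses the strip $\{a<\frac12\}$.

Because the chain has no error terms, it also gives exact constants. The next statement should be compared with the geometric result of \cite{AP}, where similar monotonicity conditions are imposed on the logarithmic scale.

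\begin{proposition}\label{exact}
Let $\La$ be discrete, without vertical vectors, and with $\inf_{v\in\La}a(v)=0$. Let $\psi:[1,\infty)\to(0,\infty)$ be nonincreasing, with $T\psi(T)$ nondecreasing. Then, in $[0,\infty]$,
\[
\liminf_{T\to\infty}\frac{U(T)}{\psi(T)}
=\liminf_{T\to\infty}\frac{D(T)}{\psi(T)}
=\liminf_{v\in S,\ b\to\infty}\frac{a}{\psi(b/a)} .
\]
\end{proposition}

\begin{proof}
For $v\in S$ and $T\ge1$ we have
\[
\frac{\max(a,b/T)}{\psi(T)}\ \ge\ \frac{a}{\psi(b/a)}.
\]
This follows from the monotonicity of $\psi$ if $T\ge b/a$, and from that of $T\psi(T)$ if $T\le b/a$. Taking $v=v_T$ and using $U\ge D$, we see that the first lower limit is at least the second, and the second at least the third. The third is at least the first because $U(b/a)\le a$ for $v\in S$, by Lemma~\ref{chain}.
\end{proof}

Take $\psi(T)=T^{-n/d}$, so that $a/\psi(b/a)=(ab^{n/m})^{m/d}$. The \emph{Markoff constant} of $\La$ is $\tilde c=\liminf_{v\in\La,\,b\to\infty}ab^{n/m}$, and vectors with $a\ge1$ do not affect this lower limit. Hence
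\[
\limsup_{s\to\infty}\ s^{-n/d}\sup_{\|B\|\le s}\alpha_1(h_B\La)=\tilde c^{\,-m/d},
\]
where the right side is $\infty$ if $\tilde c=0$. This is \cite[Proposition 2.2]{A}, which has a separate proof in \cite[\S6.3]{A}.

\end{document}
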